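\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\gs}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\OEE}{\mathcal O_{\mathcal E}}
\newcommand{\OEK}{\mathcal O_{\mathcal E_K}}
\newcommand{\Our}{\mathcal O_{\widehat{\mathcal E}^{\mathrm{ur}}}}
\newcommand{\ku}{k[\![u]\!]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Nakayama's lemma and overconvergence]{Nakayama's lemma and overconvergence of \'etale $(\varphi,\Gamma)$-modules}
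\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherbonnier and Colmez proved that \'etale $(\varphi,\Gamma)$-modules are overconvergent. For a finite extension of $\Qp$, Gao found an explicit uniform radius by means of crystalline lifts and Wach modules. We deduce both results from Fontaine's equivalence of categories by a short argument in commutative algebra. For a representation of rank $d$ over a field of absolute ramification index $e$, with any perfect residue field, every radius $r<1/(18ped)$ works. The main step bounds the operator $\psi$ modulo $p^n$ by counting the generators of a module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The theorems of Cherbonnier--Colmez and Gao}\label{sub intro}
Fix a perfect field $k$ of characteristic $p>0$, and a totally ramified extension $K$ of $K_0:=W(k)[1/p]$ of finite degree $e$. Write $G_K=\Gal(\overline K/K)$, let $H_K\subset G_K$ be the kernel of the cyclotomic character $\chi$, and put $\Gamma_K=G_K/H_K$.

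A finite free $\Zp$-representation $T$ of $G_K$, of rank $d\ge1$, gives rise to Fontaine's \'etale $(\varphi,\Gamma)$-module and, for each $r>0$, to its overconvergent part:
\[
M(T):=(\Our\otimes_{\Zp}T)^{H_K},\qquad
M^{\dagger,r}(T):=(\Our^{\dagger,r}\otimes_{\Zp}T)^{H_K}.
\]
The rings are recalled in \S\ref{sec prelim}. We call $M(T)$ \emph{overconvergent on $(0,r]$} if the natural maps
\begin{equation}\label{eq oc}
\OEK\otimes_{\OEK^{\dagger,r}}M^{\dagger,r}(T)\longrightarrow M(T),
\qquad
\OEE\otimes_{\OEE^{\dagger,r}}M^{\dagger,r}(T)\longrightarrow M(T)
\end{equation}
are bijective. The first map is the customary one and the second is the one written in \cite{Gao}, so we treat both. They coincide when $K=K_0$.

Cherbonnier and Colmez \cite{CC} proved that $M(T)$ is always overconvergent for some $r>0$. Other proofs are due to Berger and Colmez \cite{BC} and to Kedlaya \cite{Ked}. Gao made the radius explicit.

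\begin{thm}[\cite{Gao}]\label{thm gao}
If $k$ is finite, of degree $f$ over $\mathbb F_p$, then $M(T)$ is overconvergent on $(0,r]$ for $r=1/(21pfe^2d^2p^{fed})$.
\end{thm}

\subsection{A short proof with a larger radius}
We prove the following.

\begin{thm}\label{thm main}
Let $k$ be any perfect field of characteristic $p$. For every finite free $\Zp$-representation $T$ of $G_K$ of rank $d$, the module $M(T)$ is overconvergent on $(0,r]$ whenever
\[
0<r<\frac1{18ped}.
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item Since $21pfe^2d^2p^{fed}>18ped$, this contains Theorem \ref{thm gao}, as well as the theorem of Cherbonnier--Colmez. The prime $p=2$ is allowed.
\item The only theorem of $p$-adic Hodge theory that we use is Fontaine's Theorem \ref{thm fontaine}. Earlier proofs, and the ideas taken from earlier work, are discussed in \S\ref{sub compare}.
\end{enumerate}
\end{rem}

\subsection{Strategy of proof}
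By induction of representations we may take $K=K_0$. We look for a basis of $M=M(T)$ whose periods modulo $p^n$ have poles of order $O(n)$. Such a basis is obtained by iterating the left inverse $\psi$ of $\varphi$, once we know that, modulo $p^n$, the operator $\psi$ divides the order of a pole by $p$ up to an error $O(n)$.

For $x\in M/p^nM$, the element $\psi(x)$ is the term $y_0$ of a decomposition
\[
z:=\varphi^{-1}(x)=\sum_{i=0}^{p-1}[\eps^{i/p}]\,y_i,\qquad y_i\in M/p^nM.
\]
A difference operator $\nabla=(\gamma-1)/(q-1)$, with $\gamma\in G_K$, separates the $p$ terms. Under $\nabla$ and $W(k)[\![u]\!]$ they generate a finitely generated module, and modulo the maximal ideal the $i$-th term has generalized eigenvalue $i$. This module needs at most $pdn$ generators. So, by Nakayama's lemma, $y_0$ is a linear combination of $z,\nabla z,\dots,\nabla^{pdn-1}z$. Each application of $\nabla$ costs one factor $q-1$ in the denominator, and this gives the error $O(n)$.

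\subsection{Structure of the paper}
Section \ref{sec prelim} contains the definitions and two formal reductions. The estimate for $\psi$ is proved in \S\ref{sec torsion}. In \S\ref{sec basis} we construct the basis, prove Theorem \ref{thm main}, and compare with earlier work.

\subsection{Notations}
Let $R=\varprojlim_{x\mapsto x^p}\mathcal O_{\overline K}/p$, and let $F$ be its fraction field. A compatible system of primitive $p^n$-th roots of unity defines $\eps\in R$. The valuation $v$ of $F$ is normalized by $v(\eps-1)=1$; it is $\frac{p-1}{p}v_R$ in the notation of \cite{Gao}, so our radii agree with those used there. Put
\[
u=[\eps]-1,\qquad \gs=W(k)[\![u]\!]\subset W(R),\qquad \m=(p,u)\subset\gs .
\]
We also write $u$ for the image of $u$ in $R$. On $W(F)\otimes_{\Zp}T$, the group $G_K$ acts diagonally and $\varphi$ acts, bijectively, through the first factor.

\section{$(\varphi,\Gamma)$-modules and overconvergence}\label{sec prelim}
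This section recalls Fontaine's theorem and reduces overconvergence to two estimates on a matrix of periods.

\subsection{\'Etale $(\varphi,\Gamma)$-modules}
Let $\OEE\subset W(F)$ be the $p$-adic completion of $\gs[1/u]$, and let $\Our\subset W(F)$ be the $p$-adic completion of its maximal unramified extension. Put $\OEK=(\Our)^{H_K}$. This ring equals $\OEE$ when $K=K_0$.

\begin{thm}[{\cite[A1.2 and A3]{Fon}}]\label{thm fontaine}
The $\OEK$-module $M(T)$ is free of rank $d$, and the natural map
\[
\Our\otimes_{\OEK}M(T)\longrightarrow\Our\otimes_{\Zp}T
\]
is an isomorphism. The action of $\Gamma_K$ on $M(T)$ is continuous and commutes with $\varphi$, and $\varphi$ takes bases of $M(T)$ to bases.
\end{thm}

We fix a basis of $T$, and regard elements of $W(F)\otimes_{\Zp}T$ as column vectors. A basis of $M(T)$ then forms the columns of a matrix $X\in\GL_d(\Our)$, its \emph{period matrix}.

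\subsection{Overconvergence}
For $r>0$ put
\[
W(F)^{\dagger,r}=\Big\{\sum_{i\ge0}p^i[x_i]\in W(F)\ :\ i+r\,v(x_i)\to+\infty\Big\}.
\]
This is a Galois-stable subring of $W(F)$ \cite[\S II.1]{CC}. If $A$ is a subring of $W(F)$, then $A^{\dagger,r}$ means $A\cap W(F)^{\dagger,r}$.

For $x=\sum p^i[x_i]$ and $n\ge1$, set
\[
v_n(x)=\min_{0\le i<n}v(x_i).
\]
This depends only on $x$ modulo $p^n$. For $a\in F^\times$, we have $v_n(x)\ge v(a)$ if and only if $x\in[a]W(R)+p^nW(F)$. Hence
\begin{equation}\label{eq vn}
\begin{gathered}
v_n(x+y)\ge\min(v_n(x),v_n(y)),\qquad v_n(xy)\ge v_n(x)+v_n(y),\\
v_n(\varphi(x))=p\,v_n(x),\qquad v_n(gx)=v_n(x)\quad(g\in G_K).
\end{gathered}
\end{equation}
For a vector or a matrix, $v_n$ denotes the minimum over the entries. Since $G_K$ acts on $T$ through $\GL_d(\Zp)$, it preserves $v_n$ on $W(F)\otimes_{\Zp}T$.

\begin{lemma}\label{lem invert}
Let $c>0$ and $X\in\GL_d(W(F))$. Suppose that $v_n(X)\ge-cn$ for all $n\ge1$, and that $v_1(X^{-1})\ge-c$. Then $X\in\GL_d(W(F)^{\dagger,r})$ for $0<r<1/(3c)$.
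\end{lemma}

\begin{proof}
The entries of $X$ lie in $W(F)^{\dagger,r}$ by definition. To treat $X^{-1}$, consider
\[
B=\{x: v_{n+1}(x)\ge-3cn\text{ for all }n\ge0\}
=\Big\{\sum p^i[x_i]: v(x_i)\ge-3ci\text{ for all }i\Big\}.
\]
The first description shows that $B$ is a $p$-adically closed additive subgroup of $W(F)$. The second then shows, by multiplying term by term, that it is a subring of $W(F)^{\dagger,r}$.

Let $Y$ be the entrywise Teichm\"uller lift of $X^{-1}\bmod p$, and put $U=YX$. Then $U\equiv1\pmod p$, and $v_{n+1}(U)\ge-c(n+2)\ge-3cn$ for $n\ge1$. So $U$ and $U^{-1}=\sum_{j\ge0}(1-U)^j$ have entries in $B$. Thus $X^{-1}=U^{-1}Y$ has entries in $W(F)^{\dagger,r}$.
\end{proof}

As in \cite{CC,Gao}, we pass to an unramified base field by induction of representations.

\begin{lemma}\label{lem unram}
Let $T'=\Ind_{G_K}^{G_{K_0}}T$, a representation of $G_{K_0}$ of rank $ed$. If $M(T')$ has a basis with period matrix in $\GL_{ed}(W(F)^{\dagger,r})$, then both maps \eqref{eq oc} for $T$ are bijective.
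\end{lemma}

\begin{proof}
Write $A=\Our$ and $\Lambda=A^{\dagger,r}$. For a closed subgroup $H\subset H_{K_0}$ and a $\Zp$-representation $V$ of $H$, consider
\[
\alpha(H,V):\ A^H\otimes_{\Lambda^H}(\Lambda\otimes_{\Zp}V)^H\longrightarrow(A\otimes_{\Zp}V)^H .
\]
The period matrix and its inverse have entries in $A\cap W(F)^{\dagger,r}=\Lambda$. So the given basis is an $H$-invariant basis of both $\Lambda\otimes T'$ and $A\otimes T'$, and $\alpha(H,T')$ is bijective. Hence $\alpha(H,V)$ is bijective for every direct summand $V$ of $T'|_H$.

By Mackey's formula, this applies to $(H,V)=(H_K,T)$ and to $(H_{K_0},\Ind_{H_K}^{H_{K_0}}T)$. The first pair gives the first map of \eqref{eq oc}. By Frobenius reciprocity, the second pair gives the second map.
\end{proof}

\section{Torsion $(\varphi,\Gamma)$-modules}\label{sec torsion}
Throughout this section $K=K_0$. We write $M=M(T)$ and $M_n=M/p^nM$. By Theorem \ref{thm fontaine}, $M_n$ embeds in $W_n(F)\otimes_{\Zp}T$, so $v_j$ is defined on $M_n$ for $j\le n$. Our aim is to bound the effect of $\psi$ on $v_n$.

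\subsection{Lattices and the operator $\nabla$}

\begin{lemma}\label{lem count}
Let $N\subset M_n$ be an $\gs$-submodule on which $v_n$ is bounded below, for example a finitely generated one. Then $N$ can be generated by $dn$ elements.
\end{lemma}

\begin{proof}
Suppose $n=1$, and choose a basis of $M$, with period matrix $X$. The coordinates of $x\in M_1$ in this basis are elements of $k(\!(u)\!)$ of valuation at least $v_1(X^{-1})+v_1(x)$. So $N$ lies in a free $\ku$-module of rank $d$, and is free of rank at most $d$.

In general, filter $N$ by the submodules $N\cap p^jM_n$. For $0\le j<n$, the map $p^jy\mapsto y\bmod p$ embeds the $j$-th graded piece in $M_1$. Since $v_1(y)\ge v_n(p^jy)$, the case $n=1$ applies to each of these $n$ pieces.
\end{proof}

In particular,
\[
M_1^+:=\{x\in M_1: v_1(x)\ge0\}
\]
is a free $\ku$-module of rank $d$ with $M_1^+[1/u]=M_1$. It is stable under $\varphi$ and $\Gamma_K$.

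Since $K$ is unramified, we can fix $\gamma\in G_K$ with $\chi(\gamma)=1+2p$. (The factor $2$ matters only for $p=2$.) Put
\[
q=[\eps]^2,\qquad \nabla=(q-1)^{-1}(\gamma-1).
\]
The element $q-1$ is a unit of $\OEE$, so $\nabla$ acts $W(k)$-linearly on $W_n(F)\otimes_{\Zp}T$ and preserves $M_n$. Both $\gamma(u)/u$ and $\gamma(q-1)/(q-1)$ are units of $\gs$, and
\begin{equation}\label{eq gamma u}
\gamma(u)-u=[\eps](q^p-1).
\end{equation}

The next lemma says that $\nabla$ is topologically nilpotent on $M_n$. We will need no information on how the lattice $L$ depends on $n$ or $T$.

\begin{lemma}\label{lem nil}
There is a finitely generated $\gs$-submodule $L\subset M_n$ such that $L[1/u]=M_n$ and $\nabla(u^jL)\subset u^{j+1}L$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The case $n=1$.}
Let $b=v_1(q-1)+1$, so that $b=2$ for odd $p$ and $b=3$ for $p=2$. By \eqref{eq gamma u}, we have $v_1(\gamma(u)/u-1)=p(b-1)-1\ge b$. Hence $\gamma-1$ maps $u^j\ku$ into $u^{j+b}\ku$ for all $j\in\Z$. It therefore suffices to find a basis of $M_1$ in which the matrix of $\gamma$ is congruent to $1$ modulo $u^b\ku$, and to take its $\ku$-span.

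The powers $\gamma^{p^m}$ tend to $1$ in $\Gamma_K$. So $\gamma$ acts on the $k$-vector space $M_1^+/uM_1^+$ with $p$-power order, hence unipotently. Choose a basis $(w_j)$ of $M_1^+$ such that $\gamma(w_j)=\sum_iG_{ij}w_i$ with $G$ upper unitriangular modulo $u$. Replace $(w_j)$ by the basis $(\varphi^m(w_j))$ of $M_1$, where $p^m\ge bd$. Now $G$ has entries in $\ku$ and is upper unitriangular modulo $u^{bd}$. In the basis $(u^{bj}w_j)_{1\le j\le d}$, the matrix of $\gamma$ has entries
\[
u^{b(j-i)}\,G_{ij}\,(\gamma(u)/u)^{bj},
\]
and it is congruent to $1$ modulo $u^b$.

\textbf{Step 2.} \emph{The general case.}
Lift this basis to $M_n$, and let $L'$ be the $\gs$-span of the lifts. Step 1 gives $\nabla(u^jL')\subset u^{j+1}L'+pM_n$. There is also an integer $s\ge0$, independent of $j$, with
\[
\nabla(u^jL')\subset u^j(q-1)^{-1}(L'+\gamma L')\subset u^{j+1-s}L'.
\]
Since $L'\cap pM_n=pL'$, the two inclusions give $\nabla(u^jL')\subset u^{j+1}(L'+pu^{-s}L')$. So we can take $L=\sum_{i=0}^{n-1}(pu^{-s})^iL'$.
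\end{proof}

\subsection{A linear bound for $\psi$}
The elements $[\eps]^i$, for $0\le i<p$, form a basis of $\OEE$ over $\varphi(\OEE)$, as one checks modulo $p$. Since $\varphi$ takes bases of $M$ to bases, each $x\in M_n$ has a unique expression
\begin{equation}\label{eq decomp}
x=\sum_{i=0}^{p-1}[\eps]^i\varphi(y_i),\qquad y_i\in M_n.
\end{equation}
As usual, put $\psi(x)=y_0$. Then $\psi\circ\varphi=\mathrm{id}$, and $\psi$ commutes with the reductions $M_n\to M_j$.

\begin{prop}\label{prop key}
Let $h=3pd$. For all $n\ge1$ and $x\in M_n$, the elements $y_i$ in \eqref{eq decomp} satisfy
\[
v_n(y_i)\ \ge\ \frac{v_n(x)}p-hn+1 .
\]
\end{prop}

\begin{proof}
We work in $W_n(F)\otimes_{\Zp}T$. Put $z_i=[\eps^{i/p}]y_i$ and $z=\sum_iz_i=\varphi^{-1}(x)$, and define
\[
L_i=\sum_{m\ge0}\gs\,\nabla^my_i,\qquad N_i=[\eps^{i/p}]L_i,\qquad N=\sum_{i=0}^{p-1}N_i .
\]

\textbf{Step 1.} \emph{The action of $\nabla$ on $L_i/\m L_i$.}
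For $a\in\gs$, equation \eqref{eq gamma u} gives $\gamma(a)-a\in(q^p-1)\gs$. Since $(q^p-1)/(q-1)\in\m$, we get $\nabla(a)\in\m$ and $\gamma(a)\equiv a\pmod\m$. The Leibniz rule
\[
\nabla(ay)=\nabla(a)\,y+\gamma(a)\,\nabla(y)
\]
then shows that $\nabla$ preserves $L_i$ and $\m L_i$, and acts $k$-linearly on $L_i/\m L_i$. This quotient is a cyclic $k[\nabla]$-module, generated by $y_i$.

Take $L$ as in Lemma \ref{lem nil}. After multiplying it by a power of $u$, we may assume that $y_i\in L$. Then $L_i\subset L$, so $\dim_kL_i/\m L_i\le dn$ by Lemma \ref{lem count}. Moreover $\nabla^my_i\in L_i\cap u^mL$, which lies in $uL_i$ for large $m$ by the Artin--Rees lemma. So $\nabla$ is nilpotent on $L_i/\m L_i$.

\textbf{Step 2.} \emph{Generators of $N$.}
We have $\gamma([\eps^{i/p}])=q^i[\eps^{i/p}]$, and therefore
\begin{equation}\label{eq twist}
\nabla\big([\eps^{i/p}]y\big)=[\eps^{i/p}]\Big(\frac{q^i-1}{q-1}\,y+q^i\,\nabla y\Big).
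\end{equation}
Modulo $\m$, the two coefficients on the right are $i$ and $1$. Thus $\nabla$ preserves $N_i$ and $\m N_i$, and the $k[\nabla]$-module $N_i/\m N_i$ is generated by $z_i$ and killed by a power of $\nabla-i$.

The elements $0,1,\dots,p-1$ are distinct in $k$. By the Chinese remainder theorem, $(z_0,\dots,z_{p-1})$ generates $\bigoplus_iN_i/\m N_i$ over $k[\nabla]$. Hence $z$ generates its quotient $N/\m N$. This quotient has dimension at most $\ell:=pdn$, so it is spanned over $k$ by $z,\nabla z,\dots,\nabla^{\ell-1}z$. Since $N$ is finitely generated, Nakayama's lemma gives
\begin{equation}\label{eq nak}
z_i\in N=\sum_{m=0}^{\ell-1}\gs\,\nabla^mz\ \subset\ (q-1)^{1-\ell}\sum_{m=0}^{\ell-1}\gs\,\gamma^m(z).
\end{equation}
The last inclusion holds because $\gamma(q-1)/(q-1)\in\gs^\times$.

\textbf{Step 3.} \emph{The estimate.}
Write $q-1=[t]+pw$ with $t=\eps^2-1$ and $w\in W(R)$. Then $0<v(t)\le2$, and
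\[
(q-1)^{1-\ell}\equiv\sum_{j=0}^{n-1}\binom{1-\ell}{j}(pw)^j\,[t]^{1-\ell-j}\pmod{p^n}.
\]
So $v_n((q-1)^{1-\ell})\ge-2(\ell+n-2)\ge-hn+1$, as $2n\le pdn$. By \eqref{eq vn}, we have $v_n(\gamma^m(z))=v_n(x)/p$ and $v_n(z_i)=v_n(y_i)$. The proposition now follows from \eqref{eq nak}.
\end{proof}

\section{An overconvergent basis and the main theorem}\label{sec basis}
We now use $\psi$ to lift a basis of $M_1^+$ to a basis of $M$ that satisfies the hypotheses of Lemma \ref{lem invert}.

\subsection{Construction of the basis}

\begin{thm}\label{thm basis}
Suppose $K=K_0$, and let $h=3pd$. Then $M(T)$ has a basis whose period matrix $X$ satisfies
\[
v_n(X)\ge-2hn\quad\text{for all }n\ge1,\qquad v_1(X^{-1})\ge-2h .
\]
\end{thm}

\begin{proof}
We keep the notation of \S\ref{sec torsion}. Fix $\bar x\in M_1^+$. Let $C_n$ be the set of lifts $x\in M_n$ of $\bar x$ such that $v_j(x)\ge-2hj$ for $1\le j\le n$. These sets form an inverse system.

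\textbf{Step 1.} \emph{Each $C_n$ is nonempty.}
Lift a basis of $M_1^+$ to $M_n$, and let $P$ be the $\gs$-span of the lifts. Choose $a>0$ such that $v_j\ge-a$ on $P$ for all $j\le n$, and choose $m$ with $p^m\ge a$. Since $\varphi^m(\bar x)\in M_1^+$, it has a lift $x'\in P$. Then $\psi^m(x')$ lifts $\bar x$. For $j\le n$, applying Proposition \ref{prop key} $m$ times in $M_j$ gives
\[
v_j(\psi^m(x'))\ \ge\ -\frac a{p^m}-(hj-1)\sum_{i=0}^{m-1}p^{-i}\ \ge\ -1-2(hj-1)\ \ge\ -2hj .
\]
So $\psi^m(x')\in C_n$.

\textbf{Step 2.} \emph{The limit $\varprojlim C_n\subset M$ is nonempty.}
The set $C_n$ is a coset of the $\gs$-module
\[
P_n=\{x\in pM_n: v_j(x)\ge-2hj\text{ for }1\le j\le n\},
\]
which is finitely generated by Lemma \ref{lem count}. If $k$ is finite, as in Theorem \ref{thm gao}, the $C_n$ are therefore compact and the claim follows.

For general $k$, use Matlis duality over the complete noetherian local ring $\gs$: the functor $(-)^\vee$ is exact, and $P_n^{\vee\vee}=P_n$ \cite[Thm.~18.6]{Mat}. The endomorphism $(a_n)\mapsto(a_n-a_{n+1})$ of $\prod P_n$ is dual to an endomorphism of $\bigoplus P_n^\vee$. The latter preserves the first nonzero component of each element, so it is injective, and the former is surjective. Choose any $c_n\in C_n$, and then $a_n\in P_n$ with $a_n-a_{n+1}=c_n-c_{n+1}$ in $M_n$ for all $n$. Then $(c_n-a_n)\in\varprojlim C_n$.

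\textbf{Step 3.} \emph{The period matrix.}
Apply Steps 1 and 2 to each member of a basis $\bar x_1,\dots,\bar x_d$ of $M_1^+$. The resulting lifts form a basis of $M$, whose period matrix satisfies $v_n(X)\ge-2hn$ for all $n$.

Let $\bar X=X\bmod p$. By Proposition \ref{prop key} with $n=1$, each $\varphi^{-1}(\bar x_j)$ lies in $\sum_i\eps^{i/p}u^{-h}M_1^+$. Thus $\varphi^{-1}(\bar X)=\bar XQ$ for a matrix $Q$ over $F$ with $v_1(Q)\ge-h$. It follows that $\bar X^{-1}=Q\,\varphi^{-1}(\bar X^{-1})$, so
\[
v_1(X^{-1})\ge-h+v_1(X^{-1})/p .
\]
Hence $v_1(X^{-1})\ge-hp/(p-1)\ge-2h$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm main}]
Apply Theorem \ref{thm basis} to $T'=\Ind_{G_K}^{G_{K_0}}T$, which has rank $ed$. The period matrix that it provides satisfies the hypotheses of Lemma \ref{lem invert} with $c=6ped$. It therefore lies in $\GL_{ed}(W(F)^{\dagger,r})$ for $0<r<1/(18ped)$. Lemma \ref{lem unram} completes the proof.
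\end{proof}

\subsection{Comparison with earlier proofs}\label{sub compare}
The proofs in \cite{CC,BC,Ked} have two steps in common. They invert $\gamma-1$ on the kernel of $\psi$, or of a normalized trace, with bounds in the overconvergent norms. They then use this inverse in an infinite sequence of changes of basis. In Kedlaya's version, the most direct one known to us, these steps are preceded by a descent to the perfect overconvergent ring; Porat \cite{Por} follows a similar plan for families. The element $\gamma$ and the radius are chosen in terms of $T$, so a uniform radius needs further work. Gao \cite[\S4.3]{Gao} obtains one from \cite{BC} for odd $p$, using crystalline lifts and ramification bounds, but it is not explicit.

Gao's proof of Theorem \ref{thm gao} adapts his work with Liu \cite{GL}. It uses crystalline lifts of all the representations $T/p^nT$, the classification of crystalline lattices by Wach modules, and a study of the resulting torsion models. The prismatic approach of Du and Liu \cite{DL} takes earlier overconvergence results, and computations from \cite{GL}, as input.

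In the present proof, the single inclusion \eqref{eq nak} does the work of these arguments. It is proved for each $n$ separately, with the same $\gamma$ for all $T$. Its only quantitative input is the number of generators in Lemma \ref{lem count}, which is why the radius is uniform with no further argument.

Several ingredients come from earlier work.
\begin{enumerate}
\item The plan of deducing overconvergence from bounds modulo $p^n$ that are linear in $n$ is that of \cite{GL,Gao}.
\item The identity \eqref{eq twist} is the one that underlies the inversion of $\gamma-1$ on $\ker\psi$ in \cite{CC}. Separating the terms of \eqref{eq decomp} by the eigenvalues of $\nabla$ is a $q$-analogue of Cartier descent \cite[\S5]{Katz}.
\item Using Frobenius to bring the matrix of $\gamma$ close to $1$, as in Lemma \ref{lem nil}, is standard. Related estimates modulo $p$ appear in \cite[\S3]{BR}.
\item The equality in \eqref{eq nak} is analogous to a result of G\'erard and Levelt \cite{GeL}: for a regular singular connection of rank $\ell$, a lattice and its first $\ell-1$ derivatives under the Euler operator span a stable lattice.
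\item The iteration of $\psi$ in Theorem \ref{thm basis} is modelled on Colmez's construction of the lattice $D^\sharp$ \cite{Col}.
\end{enumerate}
What we believe to be new is Proposition \ref{prop key}, its proof by counting generators, and the resulting radius.

\end{document}
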